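\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PSL}{\widetilde{\mathrm{PSL}}_2(\mathbb{R})}
\newenvironment{pf}[1]{\par\medskip\noindent\def\pfname{#1}\textit{Proof of #1.}\ }{\hspace*{\fill}$\square$(\pfname)\par\medskip}

\begin{document}

\title{Slithering surgeries on hyperbolic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a Dehn surgery \textit{slithering} if the manifold it produces slithers around the circle in the sense of Thurston.
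Such a manifold carries an $\R$--covered taut foliation, so it has left-orderable fundamental group and is not an $L$--space.
Motegi and Teragaito found infinitely many hyperbolic knots in $S^3$ whose nontrivial surgeries are all hyperbolic, left-orderable and non--$L$--space.
We construct infinitely many hyperbolic knots whose nontrivial surgeries are all hyperbolic and slithering.
The foliations are real analytic and transversely projective.
We then show that such knots exist in every closed oriented $3$--manifold, and give a version for links with any number of components.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

For a knot $K$ in $S^3$ and $r\in\Q$, let $K(r)$ be the result of $r$--surgery on $K$.
Following \cite{MT}, we write
\begin{align*}
\mathcal{S}_{LO}(K)&=\{r\in\Q \mid \pi_1(K(r))\text{ is left-orderable}\},\\
\mathcal{S}_{L}(K)&=\{r\in\Q \mid K(r)\text{ is an $L$--space}\}.
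\end{align*}
The conjecture of Boyer, Gordon and Watson \cite{BGW} predicts that these two sets are complementary, apart from reducing slopes.
Our starting point is the following result.

\begin{theorem}[Motegi--Teragaito \cite{MT}]
\label{MTtheorem}
For infinitely many hyperbolic knots $K$ in $S^3$, every $K(r)$ is hyperbolic, $\mathcal{S}_{LO}(K)=\Q$ and $\mathcal{S}_L(K)=\emptyset$.
\end{theorem}

In \cite{MT} the last two properties have unrelated causes: the first comes from epimorphisms to left-orderable groups, and the second from non-fiberedness of $K$.
A single geometric structure, introduced by Thurston \cite{Th1} as a generalization of a fibration over the circle, implies both.

\begin{definition}
\label{slithering}
A (co-oriented) \textit{slithering} of a closed $3$--manifold $M$ around the circle is a fibration $\delta:\widetilde M\to\R$ of the universal cover which is equivariant for an action $\rho$ of $\pi_1(M)$ on $\R$ commuting with $y\mapsto y+1$.
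We call $\rho$ the \textit{holonomy}.
The slithering is \textit{analytic} if $\delta$ is a real analytic submersion, and \textit{projective} if $\rho$ takes values in $\PSL$.
We put
\[
\mathcal{S}_{sl}(K)=\{r\in\Q \mid K(r)\text{ slithers around the circle}\}.
\]
\end{definition}

\begin{remark}
\label{implies}
The fibers of $\delta$ descend to a co-oriented foliation of $M$ which is $\R$--covered, i.e.\ its lift to $\widetilde M$ has leaf space $\R$.
Since $M$ is compact and $\delta$ is onto, $\rho$ has no global fixed point.
Hence every leaf meets a closed transversal, so the foliation is taut and $M$ is not an $L$--space \cite{OS, Bo, KR}.
If $M$ is orientable and irreducible, the nontrivial action $\rho$ also makes $\pi_1(M)$ left-orderable \cite[Theorem~1.1]{BRW}.
\end{remark}

Foliations which are $\R$--covered are much harder to come by than taut ones.
Brittenham \cite{Br} gives graph manifolds with taut foliations but no $\R$--covered ones; the corresponding question for hyperbolic manifolds was raised in \cite{BNR} and \cite[Question~8.3]{Ca2}.
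Here is what is known for some basic families of knots.

\begin{example}[\textbf{torus knots}]
Horizontal foliations of Seifert fibered spaces come from slitherings \cite{Th1}.
Together with \cite{BRW, CW}, this gives $\mathcal{S}_{sl}(T_{p,q})=(-\infty,pq-p-q)\cap\Q$ for $p>q\ge2$.
\end{example}

\begin{example}[\textbf{figure-eight knot}]
\label{eight}
For the figure-eight knot $K$ we have $\mathcal{S}_L(K)=\emptyset$, and Zung \cite{Zu} proves that $\mathcal{S}_{LO}(K)=\Q$.
His method applies to fibered knots whose pseudo-Anosov monodromy preserves co-orientations of its invariant foliations, but it does not assert that the foliations involved are $\R$--covered.
The inclusion $\Z\subset\mathcal{S}_{sl}(K)$ follows from \cite{Fe1, Th1}.
On the other hand, by a result of Clay and Lu \cite[Proposition~4.14]{CL}, if $|r|>1$ then the core of the surgery has a fixed point in every action of $\pi_1(K(r))$ on $\R$.
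\end{example}

\begin{example}[\textbf{co-orientation reversing monodromies}]
Suppose that the pseudo-Anosov monodromy of a fibered knot or link has co-orientable invariant foliations and reverses their co-orientations.
Zhao \cite{Zh} constructs $\R$--covered foliations for all slopes outside an explicit interval around the degeneracy slope.
The omitted interval contains infinitely many rational slopes.
\end{example}

As far as we know, no hyperbolic knot has been shown to have an $\R$--covered foliation, even a $C^0$ one, on every nontrivial surgery.
We prove the following strengthening of Theorem~\ref{MTtheorem}.

\begin{theorem}
\label{main}
For every $n\ge3$ there are infinitely many hyperbolic fibered knots $K$ in $S^3$ with cyclic period $n$ and the following properties.
\begin{enumerate}
\item $K(r)$ is hyperbolic for every $r\in\Q$.
\item $\mathcal{S}_{sl}(K)=\Q$. More precisely, every $K(r)$ has an analytic, projective slithering, and each lift of the core of the surgery crosses every fiber exactly once.
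\item $\mathcal{S}_{LO}(K)=\Q$ and $\mathcal{S}_L(K)=\emptyset$.
\end{enumerate}
\end{theorem}

In (2) the core acts on $\R$ without fixed points, so Example~\ref{eight} shows that (2) is not a consequence of (3).

Neither the ambient manifold nor the number of components is an obstruction.
We call a surgery on a link \textit{nontrivial} if none of its slopes is a meridian.

\begin{theorem}
\label{general}
Let $N$ be a closed, connected, oriented $3$--manifold and let $k\ge1$.
Then $N$ contains infinitely many hyperbolic fibered links with $k$ components for which the result $M$ of every nontrivial surgery has the following properties.
\begin{enumerate}
\item $M$ is hyperbolic.
\item $M$ has an analytic slithering, and each lift of each core crosses every fiber exactly once. If $k=1$, the slithering is projective.
\item $\pi_1(M)$ is left-orderable and $M$ is not an $L$--space.
\end{enumerate}
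Every sufficiently large integer is the genus of a fiber surface of such a link.
\end{theorem}

Two ideas are taken from \cite{MT}: a right-handed and a left-handed trefoil summand take care of the negative and the positive slopes respectively, and a cyclic cover branched along an unknotted circle makes the knot hyperbolic.
Branching a foliation along a suitable transversal, so that it remains $\R$--covered, goes back to Thurston \cite{Th1} and Calegari \cite{Ca1}.
The new point is that one unknotted branch circle can be made to work for all slopes at once.
We find a disk in the fiber of the square knot such that every return of the monodromy flow to the disk is a positive word in three fixed elements (Lemma~\ref{positive}).
The monodromy can then be changed arbitrarily over this disk.

\section{Slitherings from flows}
\label{flows}

Let $\mathcal G$ be the group of real analytic diffeomorphisms of $\R$ commuting with $y\mapsto y+1$.
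Each element of $\mathcal G$ moves points a bounded distance, and preserves the inequalities $y'-y\ge j$ and $y'-y\le j$ for $j\in\Z$.
We identify $\R/\Z$ with the boundary of the Poincar\'e disk, so that $\PSL\subset\mathcal G$ and rotations about the center lift to translations.

Let $\psi$ be a smooth nonsingular flow on a closed $3$--manifold $M$.
An orbit segment determines an element of $\pi_1(M)$ once its ends are joined to the base point by paths of uniformly bounded length.
The choice of these paths affects only the constant $C$ below.
The next statement is an analogue of the cross section criterion of Schwartzman \cite{Sc} and Fried \cite{Fr1}.

\begin{proposition}
\label{criterion}
Let $\rho:\pi_1(M)\to\mathcal G$ be a homomorphism.
Suppose that there are $\varepsilon,C>0$ such that
\begin{equation}
\label{drift}
\rho(\gamma)(y)\ge y+\varepsilon t-C\qquad(y\in\R)
\end{equation}
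whenever $\gamma$ is determined by an orbit segment of duration $t\ge0$.
Then $M$ has an analytic slithering $\delta$ with holonomy $\rho$ which maps every lifted orbit diffeomorphically onto $\R$.
\end{proposition}

\begin{pf}{Proposition~\ref{criterion}}
The flat bundle $(\widetilde M\times\R)/\pi_1(M)$ has oriented fiber $\R$, so it is smoothly trivial.
Thus there is a smooth $\pi_1(M)$--invariant function $\eta$ on $\widetilde M\times\R$ such that each $\eta(x,\cdot)$ is an increasing diffeomorphism of $\R$.
Define an equivariant function $f:\widetilde M\to\R$ by $\eta(x,f(x))=0$.
Since $M$ is compact and $\rho$ takes values in $\mathcal G$, the difference $|y-f(x)|$ is bounded on $\{0\le\eta\le1\}$, and $|f(x)-f(x')|$ is bounded in terms of the distance from $x$ to $x'$.
So \eqref{drift} gives a constant $C'$ with
\begin{equation}
\label{drift2}
f(\psi_t x)-f(x)\ge\varepsilon t-C'\qquad(x\in\widetilde M,\ t\ge0).
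\end{equation}

Choose a smooth function $\kappa$ which equals $1$ on $(-\infty,0]$, equals $0$ on $[1,\infty)$, and has negative derivative on $(0,1)$.
Put $\chi=\kappa\circ\eta$ and
\[
\Psi(x,y)=\int_{-\infty}^0\chi(\psi_tx,y)\,dt-\int_0^\infty\bigl(1-\chi(\psi_tx,y)\bigr)\,dt .
\]
By \eqref{drift2} both integrands vanish for large $|t|$, locally uniformly in $(x,y)$.
Hence $\Psi$ is smooth and invariant, and
\begin{equation}
\label{time}
\Psi(\psi_sx,y)=\Psi(x,y)+s .
\end{equation}
As $t$ increases, $\chi(\psi_tx,y)$ passes from $0$ to $1$, so $\partial_y\Psi=\int_\R\partial_y\chi(\psi_tx,y)\,dt<0$.
Also $\Psi(x,y)\to\mp\infty$ as $y\to\pm\infty$.
Therefore $\Psi(x,\delta(x))=0$ defines a smooth equivariant function $\delta$.
By \eqref{time}, $\delta$ has positive derivative along each orbit and takes every real value on it.

Now $\delta$ is a section of a real analytic bundle over $M$.
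Approximate it in the $C^1$ topology by an analytic map into the total space \cite[Chapter~2, \S5]{Hi}.
The projection of this map to $M$ is an analytic diffeomorphism close to the identity, and precomposing with its inverse gives an analytic section.
The new section still has positive derivative along orbits and differs from $\delta$ by a bounded amount, so we may assume that $\delta$ is analytic.

Finally, send $x\in\widetilde M$ to the pair consisting of the point of $\delta^{-1}(0)$ on its orbit and the number $\delta(x)$.
This is a diffeomorphism $\widetilde M\to\delta^{-1}(0)\times\R$, so $\delta$ is a fibration.
\end{pf}

\section{Slithering surgeries on fibered links}
\label{fibered}

\subsection{The square knot}

Glue two equilateral triangles to form a flat torus with one vertex, and remove a small round disk about the vertex.
Call the result $\Sigma_+$, and let $h$ act on it as the rotation through $\pi/3$ about the vertex.
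Let $(\Sigma_-,h)$ be the mirror image.
Join $\Sigma_\pm$ by annular \textit{collars} to two boundary circles of a pair of pants $P$, obtaining a surface $\Sigma$ of genus two with connected boundary.
Extend $h$ so that it is the identity on $P$ and rotates the circles of each collar through a fraction $\tau$ of a full turn, where $\tau$ increases from $0$ on $\partial P$ to $1/6$ on $\partial\Sigma_\pm$.

Then $(\Sigma,h)$ is the open book of the square knot $\overline K=T_{3,2}\,\sharp\,T_{-3,2}$.
Its mapping torus $E$ is the exterior of $\overline K$.
We give $E$ the suspension flow, with return time $1$ to $\Sigma=\Sigma\times\{0\}$.
The mapping torus $X_\pm$ of $\Sigma_\pm$ is a trefoil exterior, in which the orbits are the Seifert fibers.
We choose the labels so that the regular fiber of $X_\pm$ has slope $\pm6$.
Let $z_\pm$ be the center of one triangle of $\Sigma_\pm$.
Its orbit $A_\pm$ is the exceptional fiber of index three, and meets $\Sigma$ in $z_\pm$ and $h(z_\pm)$.

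Fix a disk $D$ in the interior of $P$.
Take disjoint arcs $e_\pm$ which start on $\partial D$, run through $P-D$, cross the collar radially, and then follow the straight segment from the vertex to $z_\pm$.
Let $Z\subset\Sigma$ be the disk formed by $D$, small round disks $\Delta_\pm$ about $z_\pm$, and thin bands along $e_\pm$.
We make the bands so thin that
\begin{itemize}
\item $Z$ meets each circle of a collar in an arc shorter than $1/6$ of a turn;
\item $h^j(q)\notin Z$ for $q\in Z\cap(\Sigma_\pm-\Delta_\pm)$ and $1\le j\le5$.
\end{itemize}

We use $Z$ as the base point of $E$.
Let $\mu$ be the class of an orbit in $D\times S^1$, which is a meridian, and let $x_\pm$ be the class of $A_\pm$.
Let $\lambda$ and $\lambda_\pm$ be the longitudes $\partial\Sigma$ and $\partial\Sigma_\pm$.
Then
\[
\pi_1(E)=\pi_1(X_+)*_{\langle\mu\rangle}\pi_1(X_-),\qquad x_\pm^3=\mu^6\lambda_\pm^{\pm1}.
\]
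A \textit{positive word} is a product of the letters $\mu,x_+,x_-$, without inverses.

\begin{lemma}
\label{positive}
\begin{enumerate}
\item An orbit segment in $E$ of duration $j$ with both ends on $Z$ represents a positive word of length at least $j/2$.
\item Any orbit segment in $E$ of duration $t$ can be joined to $Z$ by paths of uniformly bounded length so as to represent a positive word of length at least $(t-7)/2$.
\end{enumerate}
\end{lemma}

\begin{pf}{Lemma~\ref{positive}}
(1) It is enough to treat the first return of a point $q\in Z$.
If $q\in P$, then $j=1$ and the class is $\mu$.
If $q\in\Delta_\pm$, then $j=2$ and the class is $x_\pm$.
If $q\in\Sigma_\pm-\Delta_\pm$, then $j=6$ and the class is the regular fiber $x_\pm^3$.

If $q$ lies on a circle of a collar with rotation $\tau\in[0,1/6]$, there is an integer $i$ with $|j\tau-i|<1/6$.
The class is
\[
\mu^j\lambda_\pm^{\pm i}=\mu^{j-6i}x_\pm^{3i}.
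\]
Since $-1<6i<j+1$, both exponents on the right are nonnegative, and the length is $j-3i\ge j/2$.

(2) Discarding pieces of total duration less than $7$, we may assume that the segment starts on $\Sigma$ and that its duration $j$ is a multiple of $6$.
In $P\times S^1$ or $X_\pm$ it is then a closed loop, which represents $\mu^j$ or $x_\pm^{j/2}$ when joined to $Z$ inside $P$ or $\Sigma_\pm$.
In a collar we join its ends to $Z$ along the circle, by paths of at most two turns, so as to obtain $\mu^{j-6i}x_\pm^{3i}$ with $i=\lfloor j\tau\rfloor$.
\end{pf}

The following actions come from the familiar representations of the trefoil group.

\begin{lemma}
\label{actions}
Let $s\in\Q$ and $\theta=1/(6+|s|)$.
There is a homomorphism $\rho_s:\pi_1(E)\to\PSL$ such that, for all $y\in\R$,
\[
\rho_s(\mu)(y)=y+\theta,\qquad \rho_s(\lambda)(y)=y-s\theta,\qquad \rho_s(x_\pm)(y)>y .
\]
\end{lemma}

\begin{pf}{Lemma~\ref{actions}}
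Suppose first that $s\le0$.
Write $\pi_1(X_+)=\langle a,b\mid a^3=b^2\rangle$, where $a$ is conjugate to $x_+$ and $ba^{-1}$ is conjugate to $\mu$.
Take rotations of the hyperbolic plane through $2\pi/3$ and $\pi$ whose centers are at distance $d$.
Send $a$ and $b$ to their lifts with translation numbers $1/3$ and $1/2$, so that $a^3=b^2$ acts as $y\mapsto y+1$.
The trace of $ba^{-1}$ has absolute value $\sqrt3\cosh d$.
As $\cosh d$ runs over $[1,2/\sqrt3)$, this element is elliptic and its translation number takes every value in $(0,1/6]$.
Choose $d$ so that this number is $\theta$, and conjugate so that $\mu$ acts as a translation.
Then $\lambda_+=x_+^3\mu^{-6}$ translates by $1-6\theta=-s\theta$.
The element $x_+$ moves every point upward, because its cube does.

On $\pi_1(X_-)$ use the abelian representation sending $\mu$ to the translation by $\theta$.
It kills $\lambda_-$ and sends $x_-$ to the translation by $2\theta$.
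The two representations agree on $\mu$ and define $\rho_s$.
Since $\lambda$ is homologous in $P$ to $\lambda_++\lambda_-$, it acts as required.

For $s>0$ exchange the roles of $X_+$ and $X_-$.
Then $\lambda_-$ translates by $6\theta-1=-s\theta$.
\end{pf}

\subsection{Open books over the square knot}

Let $\Sigma^{(k)}$ be the $2$--complex obtained by identifying $k$ copies of $\Sigma$ along $D$.
The copies of $Z$ form a contractible subcomplex $Z^{(k)}$.
The map $h$ acts on $\Sigma^{(k)}$, and its mapping torus $E^{(k)}$ consists of $k$ copies of $E$ identified along $D\times S^1$.
Thus $\pi_1(E^{(k)})$ is the amalgam of $k$ copies of $\pi_1(E)$ over $\langle\mu\rangle$.

\begin{definition}
\label{admissible}
An open book $(S,g)$ with $k$ binding components is \textit{admissible} if $g=\tilde h\circ v$, where $\tilde h$ and $v$ are diffeomorphisms equal to the identity near $\partial S$, and there is a continuous map $p:S\to\Sigma^{(k)}$ such that:
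\begin{enumerate}
\item $p\circ\tilde h=h\circ p$;
\item $v$ is the identity outside $p^{-1}(Z^{(k)})$;
\item for some $n\ge1$, $p$ restricts to an $n$--fold covering from the $i$--th component of $\partial S$ to the $i$--th copy of $\partial\Sigma$, for each $i$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{slither}
Let $M$ be the result of a nontrivial surgery on the binding of an admissible open book.
Then $M$ has an analytic slithering, and each lift of each core crosses every fiber exactly once.
If $k=1$, the slithering is projective.
\end{theorem}

\begin{pf}{Theorem~\ref{slither}}
Let $X\subset M$ be the mapping torus of $g$.
Near $\partial X$ the orbits of the suspension flow are meridians.
No filling slope is a meridian, so the flow extends over each filling solid torus as a circle action without fixed points, with the core as an orbit.
Call the resulting flow $\psi$.

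Since $Z^{(k)}$ is a contractible polyhedron, any two of its points can be joined in it by a path which depends continuously on them and is constant when they coincide.
By condition (2) of Definition~\ref{admissible}, this gives a homotopy from $p$ to $p\circ v$ whose nonconstant tracks lie in $Z^{(k)}$.
Define $\Pi:X\to E^{(k)}$ as follows.
On $\{q\}\times[0,1]$, it first traverses the track from $p(q)$ to $p(v(q))$, and then follows the flow of $E^{(k)}$ for unit time, arriving at $h(p(v(q)))=p(g(q))$.
So the image of an orbit of $X$ consists of orbit segments in copies of $E$, connected by paths in $Z^{(k)}$.

The $i$--th filling curve is sent by $\Pi$ to $\mu^{a_i}\lambda^{nb_i}$ in the $i$--th copy of $E$, for some integers $a_i$ and $b_i\ne0$.
On this copy use the action $\rho_{s_i}$ of Lemma~\ref{actions} with $s_i=a_i/(nb_i)$, which kills that element.
If $k=1$, this defines $\rho:\pi_1(M)\to\PSL$.

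If $k>1$, first rescale each action so that $\mu$ translates by $1$.
The rescaled actions combine to an action of $\pi_1(E^{(k)})$.
The $i$--th one commutes with the translation by the rational number $6+|s_i|$, so all of them commute with one nontrivial translation.
After one more rescaling we obtain $\rho:\pi_1(M)\to\mathcal G$.

In either case $\mu$ and the $2k$ copies of $x_\pm$ act by elements of $\mathcal G$ which move every point upward.
Hence they all move every point up by at least some $\varepsilon_0>0$.

It remains to verify \eqref{drift}.
In a filling solid torus, the orbit segments of duration $1$ are loops which represent the meridian, and the inequality is clear.
Now take an orbit segment of duration $t$ in $X$, and cut its image at its first and last visits to $Z^{(k)}$, if there are any.
Apply Lemma~\ref{positive}(1) to the middle part, and Lemma~\ref{positive}(2) to the at most two remaining parts.
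The image of the corresponding element of $\pi_1(X)$ is then a product of at most three positive words, of total length at least $t/2-10$, and at most four elements of a fixed finite set.
This gives \eqref{drift} with $\varepsilon=\varepsilon_0/2$, and Proposition~\ref{criterion} applies.
\end{pf}

\section{Periodic constructions}
\label{constructions}

\subsection{The branch circle}

Fix $m\ge4$ and points $z_1,\dots,z_m$ in the interior of $D$.
Extend $e_+\cup e_-$ through $D$ to an embedded path which visits $z_+,z_1,\dots,z_m,z_-$ in this order.
Let $\sigma_+,\sigma_1,\dots,\sigma_{m-1},\sigma_-$ be half twists along the consecutive subarcs, supported in thin neighborhoods of these subarcs inside $Z$.
They preserve the $h$--invariant set
\[
Q=\{z_1,\dots,z_m,\ z_+,h(z_+),\ z_-,h(z_-)\}.
\]
We take them, like $h$, to be Euclidean isometries near $Q$.

For a braid $\beta$ on $z_1,\dots,z_m$, supported in $D$, let $\overline C_\beta\subset E$ be the closed braid traced by $Q$ under $h\sigma_+\sigma_-\beta$.
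Here $\beta$ is performed in a slab $D\times J$, where $J\subset(0,1)$ is an interval, and $\sigma_\pm$ are performed at later levels.
Put
\[
w=\sigma_1\cdots\sigma_{m-1},\qquad \overline C=\overline C_w .
\]
Fix also a small disk $\overline B\subset D$ away from the supports of the half twists.

\begin{lemma}
\label{unknot}
The solid torus $D\times S^1$ is unknotted in $S^3$, and its product framing is the zero framing.
There is an isotopy of $S^3$, supported away from $D\times J$ and $\overline B\times S^1$, which carries $\overline C_\beta$ to the closure of $\beta$ in $D\times S^1$.
In particular $\overline C$ is an unknotted circle, and $lk(\overline K,\overline C)=m+4$.
\end{lemma}

\begin{pf}{Lemma~\ref{unknot}}
The first assertion holds because the orbits in $P\times S^1$ are parallel meridians of $\overline K$.

Inserting a half twist along an arc amounts to a band sum along that arc.
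So $\overline C_\beta$ is the band sum of the closure of $\beta$ with $A_+$ and $A_-$, along bands which follow the extended arcs $e_\pm$.
There are disjoint balls $O_\pm\supset X_\pm$, bounded by decomposing spheres of $\overline K$, which miss $D\times S^1$.
We choose them so that $\partial O_\pm$ meets $e_\pm$ once and misses $e_\mp$.

As an exceptional fiber of a trefoil exterior, $A_+$ is unknotted in $S^3$.
By an isotopy fixing $A_+$, shrink the ball $S^3-\mathrm{int}\,O_+$ along $e_+$ until it and the rest of the arc are very small.
A spanning disk of $A_+$ can then be chosen with interior disjoint from both.
Reversing the isotopy, we see that $A_+$ bounds a disk in $O_+$ whose interior misses the band.
The same holds for $A_-$.
Pushing $\overline C_\beta$ across these two disks and the two bands gives the required isotopy.

Finally, the closure of $w$ is an unknot, and $\overline C$ meets $\Sigma$ positively in the $m+4$ points of $Q$.
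\end{pf}

\begin{lemma}
\label{downstairs}
The mapping class $\bar g=h\sigma_+\sigma_-w$ of $\Sigma-Q$ is pseudo-Anosov.
\end{lemma}

\begin{pf}{Lemma~\ref{downstairs}}
The knot $\overline C$ runs once along each of $A_\pm$, so it represents a conjugate of $(\mu^ix_+)(\mu^jx_-)$ in $\pi_1(E)$, for some $i,j$.
The element $x_\pm$ does not lie in $\pi_1(\partial X_\pm)$: modulo the center of $\pi_1(X_\pm)$, it has order three, while that subgroup becomes infinite cyclic.
Hence the product above is cyclically reduced of length two, both for the splitting of $\pi_1(E)$ over $\langle\mu\rangle$ and for the splitting along either torus $\partial X_\pm$.
Consequently:
\begin{enumerate}
\item[(a)] $\overline C$ is not a proper power in $\pi_1(E)$;
\item[(b)] $\overline C$ cannot be homotoped off $\partial X_+$, nor off $\partial X_-$.
\end{enumerate}

The class $\bar g$ is not periodic, since $h$ is not.
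Suppose that it is reducible, and let $c$ be a curve of a reducing system.
The orbit of $c$ sweeps out a torus $T\subset E-\overline C$.

If $c$ bounds a disk in $\Sigma$, this disk contains $l\ge2$ points of $Q$.
Its images are disjoint, and they sweep out a solid torus in which $\overline C$ has winding number $l$.
This contradicts (a).
If $c$ is parallel to $\partial\Sigma$ in $\Sigma$, the annulus between them meets $Q$.
Then $\overline C$ lies in a collar of $\partial E$, contrary to (b).
Otherwise $T$ is an essential torus in $E$.
The pieces $X_\pm$ and $P\times S^1$ of the torus decomposition of $E$ contain no essential tori, so $T$ is isotopic to $\partial X_+$ or $\partial X_-$.
This again contradicts (b).
\end{pf}

\subsection{The periodic knots}

Let $n\ge3$ be prime to both $m$ and $m+4$.
By the Chinese remainder theorem, for each $n\ge3$ there are infinitely many such $m$.
By Lemma~\ref{unknot} the $n$--fold cyclic cover of $S^3$ branched along $\overline C$ is $S^3$, and the preimage $K_{m,n}$ of $\overline K$ is a fibered knot with period $n$.
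Its fiber is a cyclic cover $\pi:S_0\to\Sigma$ branched over $Q$.
Put $Y=\pi^{-1}(D)$.
Both $S_0$ and $Y$ have connected boundary, and
\begin{equation}
\label{euler}
\chi(S_0)=-3n-(n-1)(m+4),\qquad \chi(Y)=n-(n-1)m .
\end{equation}

The homomorphism $H_1(\Sigma-Q)\to\Z/n$ defining $\pi$ is invariant under $\bar g$.
It takes the same value on all small loops around points of $Q$, so it is invariant under the half twists, and hence under $h$.
Let $\tilde h$, $\tilde\sigma$, $\tilde w$ be the lifts of $h$, $\sigma_+\sigma_-$, $w$ which fix $\partial S_0$ pointwise.
Then $\tilde h$ is the identity over $P$, $\tilde\sigma$ is supported over the supports of $\sigma_\pm$, and $\tilde w$ is supported in $Y$.
Put
\[
g_0=\tilde h\tilde\sigma .
\]
The monodromy of $K_{m,n}$ is $g_0\tilde w$.
It is pseudo-Anosov by Lemma~\ref{downstairs}, because the lifted invariant foliations have at least $n$ prongs at each branch point.

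\subsection{Changing the ambient manifold}

Let $B\subset Y$ be a lift of $\overline B$; the map $g_0$ is the identity near $B$.
Let $R$ be any compact connected oriented surface with $k$ boundary circles.
Attach $k$ copies of $S_0-\mathrm{int}\,B$ to $R$ along the copies of $\partial B$, and call the result $S$.
Let $F\subset S$ be the union of $R$ and the copies of $Y-\mathrm{int}\,B$.
Thus $F$ can be any connected oriented surface with $k$ boundary circles and genus at least $k$ times that of $Y$.

We let $\tilde h$, $\tilde\sigma$ and $g_0$ act on all the copies simultaneously, and as the identity on $R$.
For a diffeomorphism $u$ of $F$ which is the identity near $\partial F$, let $L_u$ be the binding of the open book $(S,g_0u)$.
When $R$ is a disk and $u=\tilde w$, we recover $K_{m,n}$.

\begin{proposition}
\label{ambient}
The open book $(S,g_0u)$ is admissible, and it defines the same closed oriented $3$--manifold as the open book $(F,u)$.
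\end{proposition}

\begin{pf}{Proposition~\ref{ambient}}
Let $p$ be the map $\pi$ from the $i$--th copy of $S_0-\mathrm{int}\,Y$ to the $i$--th copy of $\Sigma-\mathrm{int}\,D$, extended by any continuous map $F\to D$.
Then Definition~\ref{admissible} holds with $v=\tilde\sigma u$.

Write $N(\cdot,\cdot)$ for the closed manifold defined by an open book, and apply Lemma~\ref{unknot} to the trivial braid $\beta=1$.
The $n$--fold cyclic cover of $S^3$ branched along $\overline C_1$ is $N(S_0,g_0)$.
Indeed $\overline C_1$ and $\overline C$ differ only in $D\times J$, so they induce the same cover of $\Sigma$.
The cyclic cover branched along the closure of the trivial braid in $D\times S^1$ is $N(Y,\mathrm{id})$.
So Lemma~\ref{unknot} gives a diffeomorphism $N(S_0,g_0)\to N(Y,\mathrm{id})$ which is the identity on the connected set $(Y\times J)\cup(B\times S^1)$.

Take $k$ copies of this diffeomorphism, remove $\mathrm{int}\,B\times S^1$ from each, and glue in $R\times S^1$.
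We obtain a diffeomorphism $N(S,g_0)\to N(F,\mathrm{id})$ which is the identity on $F\times J$.
Cutting both manifolds along a level of $F\times J$ and regluing by $u$ gives $N(S,g_0u)\cong N(F,u)$.
\end{pf}

\section{Hyperbolic surgeries}
\label{hyperbolic}

\begin{theorem}
\label{allhyperbolic}
Suppose that $g=g_0u$ is pseudo-Anosov.
Then $L_u$ is hyperbolic, and so is the result of every nontrivial surgery on it.
\end{theorem}

\begin{pf}{Theorem~\ref{allhyperbolic}}
The first assertion is Thurston's theorem \cite{Th2}.
For the second we determine the behavior of $g$ at the boundary.

\begin{claim}
\label{prongs}
At each component of $\partial S$ the fractional Dehn twist coefficient of $g$ is zero, and the stable foliation has at least $n$ prongs.
\end{claim}

\begin{pf}{Claim~\ref{prongs}}
Take an edge of the triangulation of $\Sigma_\pm$.
Extend both of its ends radially across the collar, and then across the annulus $P-Z$ to $\partial\Sigma$.
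This gives disjoint essential arcs $a_+$ and $a_-$ which miss $Z\cup Q$; we orient them arbitrarily.
The arc $h(a_\pm)$ agrees with $a_\pm$ in $P$ and is disjoint from it elsewhere.
It follows a different edge, so it is not homotopic to $a_\pm$.
Since the two collars are twisted in opposite senses, one of $h(a_+)$, $h(a_-)$ leaves the original arc to the right and the other to the left.

Fix a component $c$ of $\partial S$.
The arcs $a_\pm$ lift to $2n$ disjoint arcs whose initial points alternate around $c$.
On these arcs $g=\tilde h$.
Thus $g$ moves them alternately to the right and to the left, and projecting by $p$ shows that none of them is homotopic to its image.

Compactify the universal cover of $S$ to a disk.
Let $\tilde c$ be a lift of $c$, and let $I\cong\R$ be the complement of the closure of $\tilde c$ in the boundary circle.
The lift of $g$ fixing $\tilde c$ pointwise acts on $I$, commuting with the covering translation along $\tilde c$.
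The lifts of our arcs starting on $\tilde c$ are disjoint, so their terminal points occur in $I$ in the same order as their initial points.
These terminal points are moved alternately in the two directions.
Hence there are at least $2n$ fixed points in each period of $I$.

For a pseudo-Anosov map, such fixed points exist only if the fractional Dehn twist coefficient is zero.
In that case they are exactly the ends of the stable and unstable prongs issuing from $\tilde c$; see \cite{CB} and \cite[Section~3]{HKM}.
There are equally many prongs of each kind, and the claim follows.
\end{pf}

The rest of the argument is well known (compare \cite{Wu}), but we include it for completeness.
Let $M$ be the result of a nontrivial surgery.
By Claim~\ref{prongs}, Fried's surgery \cite{Fr2} turns the suspension flow of the pseudo-Anosov map into a pseudo-Anosov flow on $M$ for which each core is a singular orbit with at least $n\ge3$ prongs.
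In particular $M$ is irreducible and $\pi_1(M)$ is infinite \cite{GO}.

If $M$ is not hyperbolic, then $\pi_1(M)$ contains $\Z^2$ by geometrization.
For a pseudo-Anosov flow which is not a suspension Anosov flow, such a subgroup preserves a chain of lozenges in the orbit space \cite{Fe2, BF}.
So there is a \textit{perfect fit}: a properly embedded rectangle with one corner removed, foliated as a product by stable and unstable leaves.
It has no singular point in its interior, and after shrinking it we may assume that it has none at all.
It therefore misses the lifts of the cores, and it lifts to the universal cover of $\mathrm{int}\,S$.
In the singular flat metric it is a Euclidean rectangle of finite size with a corner removed.
The missing corner is a point of the metric completion, that is, an interior point or a puncture.
Either kind of point maps to a point of the orbit space of $M$, which contradicts properness.
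\end{pf}

Conjugating $u$ does not change the manifold $N(F,u)$, but it does change the link $L_u$.
We use this freedom to make $g_0u$ pseudo-Anosov.

\begin{proposition}
\label{conjugate}
Suppose that $u_0$ does not preserve the isotopy class of some simple closed curve in $F$.
Then $g_0u$ is pseudo-Anosov for some conjugate $u$ of $u_0$ by a diffeomorphism of $F$ fixing $\partial F$.
\end{proposition}

\begin{pf}{Proposition~\ref{conjugate}}
First we show that $\partial Y$ and $g_0(\partial Y)$ intersect essentially in $S_0$.
If not, $Y$ and $g_0(Y)$ could be made disjoint or nested.
They cannot be made disjoint, because both contain the preimage of a disk around $z_2$ and $z_3$, which has positive genus.
If they were nested they would be isotopic, and the pseudo-Anosov map $g_0\tilde w$ would preserve $\partial Y$.
It follows that $\partial F$ and $g_0(\partial F)$ intersect essentially in $S$.

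We use subsurface projections, in the manner of \cite{CLM}.
A multicurve \textit{cuts} a subsurface $W$ if it cannot be isotoped off $W$.
For multicurves $b,b'$ which cut $W$, let $d_W(b,b')$ be the diameter of the union of their projections to the curve graph of $W$.
By \cite{MM2, Be} there is a constant $\nu$ with the following properties.
\begin{enumerate}
\item[(i)] If $b$ and $b'$ are disjoint, then $d_W(b,b')\le\nu$.
\item[(ii)] If $\partial W$ and $\partial W'$ intersect essentially and $b$ cuts both $W$ and $W'$, then $\min\{d_W(b,\partial W'),d_{W'}(b,\partial W)\}\le\nu$.
\item[(iii)] Given $b$ and $b'$, only finitely many $W$ satisfy $d_W(b,b')>\nu$.
\end{enumerate}

The invariant laminations of pseudo-Anosov maps are dense among projective measured laminations.
So there is a pseudo-Anosov map $\varphi$ of $F$ whose repelling lamination $\xi$ is not preserved by $u_0$.
Put $u=\varphi^ju_0\varphi^{-j}$.
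The curve graph of $F$ is Gromov hyperbolic \cite{MM1}.
Under $\varphi^{-j}$ and $u_0^{-1}\varphi^{-j}$, bounded subsets of it converge to the distinct boundary points $\xi$ and $u_0^{-1}\xi$ \cite{Kl}.
Hence for large $j$ we have
\[
d_F\bigl(u^{-1}g_0^{-1}(\partial F),\,g_0(\partial F)\bigr)>3\nu .
\]
Fix such a $j$, and write $g=g_0u$, $F_i=g^i(F)$, $\partial_i=\partial F_i$ and $d_i=d_{F_i}$.
Then $\partial_i$ and $\partial_{i+1}$ intersect essentially, and
\begin{equation}
\label{large}
d_i(\partial_{i-1},\partial_{i+1})>3\nu\qquad(i\in\Z).
\end{equation}

\begin{claim}
\label{miss}
No $g$--periodic curve cuts $F$.
\end{claim}

\begin{pf}{Claim~\ref{miss}}
Let $b$ be a multicurve which cuts $F_i$ and satisfies $d_i(b,\partial_{i+1})>\nu$.
By (i) it cuts $F_{i+1}$, by (ii) we have $d_{i+1}(b,\partial_i)\le\nu$, and then $d_{i+1}(b,\partial_{i+2})>\nu$ by \eqref{large}.
By induction, $b$ cuts $F_l$ and $d_l(b,\partial_{l-1})\le\nu$ for all $l>i$.
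The same holds with the order of the indices reversed.

Suppose that a periodic curve $b$ cuts $F_0$.
By \eqref{large} and symmetry we may assume that $d_0(b,\partial_1)>\nu$.
Then $d_l(b,\partial_{l-1})\le\nu$ for all $l>0$, and by periodicity for all $l\in\Z$.
The reversed statement, applied to the multicurve $\partial_1$, shows that $\partial_1$ cuts $F_l$ and $d_l(\partial_1,\partial_{l+1})\le\nu$ for all $l<0$.
So $d_l(b,\partial_1)>\nu$ for all $l<0$, by \eqref{large}.

Since $\partial_1$ cuts $F_l$ for every $l\le0$ but does not cut $F_1$, the subsurface $F$ is not $g$--periodic.
Thus the $F_l$ are pairwise distinct, which contradicts (iii).
\end{pf}

In particular $g$ is not periodic.
Suppose that it has a reducing system.
By Claim~\ref{miss} the system lies in the copies of $S_0-Y$, where $u$ is the identity, so it is $g_0$--invariant.
The map $g_0$ preserves each copy of $S_0-\mathrm{int}\,B$, and no curve of the system is parallel to $\partial B$.
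Hence the curves in any one copy form a $g_0$--invariant system of essential, non-peripheral curves in $S_0$.
They miss $Y$, so they are also invariant under $g_0\tilde w$.
This is impossible, since $g_0\tilde w$ is pseudo-Anosov.
\end{pf}

\section{Knots with $\mathcal{S}_{sl}(K)=\Q$}
\label{proofs}

\subsection{Proof of Theorem~\ref{main}}

Fix $n\ge3$, and take any $m\ge4$ such that $m(m+4)$ is prime to $n$.
The knot $K_{m,n}\subset S^3$ is fibered, has period $n$, and has pseudo-Anosov monodromy $g_0\tilde w$.
Theorem~\ref{allhyperbolic} shows that it is hyperbolic and has property (1).
Property (2) follows from Proposition~\ref{ambient} and Theorem~\ref{slither}, and property (3) from Remark~\ref{implies}.
By \eqref{euler} the genus of $K_{m,n}$ increases with $m$, so we obtain infinitely many knots.
\hspace*{\fill}$\square$(Theorem~\ref{main})

\subsection{Proof of Theorem~\ref{general}}

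Fix $m$ and $n$ as above.
Start with any open book of $N$ and plumb Hopf bands.
For every sufficiently large genus we obtain an open book $(F,u_0)$ of $N$ which has that genus, exactly $k$ binding components, and a trefoil as a connected summand.
The trefoil summand ensures that $u_0$ moves some curve.

Realize $F$ as in Section~\ref{constructions} by a suitable choice of $R$, and take a conjugate $u$ of $u_0$ as in Proposition~\ref{conjugate}.
By Proposition~\ref{ambient}, $L_u$ is a link in $N$ and its open book is admissible.
Theorems~\ref{allhyperbolic} and \ref{slither} and Remark~\ref{implies} show that $L_u$ is hyperbolic and has properties (1), (2) and (3).
The genus of $S$ exceeds that of $F$ by a constant depending only on $k$, $m$ and $n$, so every large genus occurs.

It remains to see that there are infinitely many such links.
The exterior of a hyperbolic link has only finitely many fibered faces, and each face determines the pseudo-Anosov suspension flow \cite{Fr3}.
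By Claim~\ref{prongs}, the flow associated with $L_u$ has at least $n$ singular stable leaves at each cusp.
Letting $n\to\infty$, we therefore obtain infinitely many different exteriors.
\hspace*{\fill}$\square$(Theorem~\ref{general})

\begin{example}
\label{thirteen}
Take $n=3$ and $m=4$.
By \eqref{euler}, $K_{4,3}$ has genus $13$ and $Y$ has genus $3$.
Using connected sums of at least three trefoils for $(F,u_0)$, we obtain hyperbolic fibered knots in $S^3$ of every genus at least $13$ which have properties (1)--(3) of Theorem~\ref{main}.
\end{example}

\section{Questions}
\label{questions}

We have not characterized the knots with $\mathcal{S}_{sl}(K)=\Q$.
All of our examples are fibered, and we do not claim that the bound in Example~\ref{thirteen} is sharp.

\begin{question}
What is the least genus of a hyperbolic knot in $S^3$ with $\mathcal{S}_{sl}(K)=\Q$?
Is there a non-fibered hyperbolic knot with this property?
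\end{question}

The holonomies in Theorem~\ref{main} factor through the groups of surgeries on a trefoil, so they are not faithful.

\begin{question}
Is there a hyperbolic knot $K$ such that $\pi_1(K(r))$ acts faithfully on $\R$ by smooth diffeomorphisms for every $r\in\Q$?
\end{question}

\end{document}
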